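\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ord}{\operatorname{ord}}

\title{Wronskians, Frobenius and Extremal Quasimodular Forms of Depth Five to Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kaneko and Koike conjectured that a unique normalized extremal quasimodular form exists in every admissible weight and depth. This is known in depth at most $4$, where a Wronskian argument is sharp. We prove the conjecture in depths $5$ and $6$ for all weights, in depth $7$ for weights at least $36$, and in depth $8$ for weights at least $120$. We reduce a putative counterexample modulo a prime comparable with its weight. Frobenius splits it into two or three forms of smaller depth, and the joint Wronskian of these pieces vanishes at the cusp to a higher order than its weight allows.
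\end{abstract}

\section{Introduction}

In 2006 M. Kaneko and M. Koike \cite{KK} studied how fast a quasimodular form can vanish at the cusp. Let $P,Q,R$ be the Eisenstein series $E_2,E_4,E_6$, and let $\Delta=(Q^3-R^2)/1728$. A quasimodular form of weight $w$ is a weighted homogeneous polynomial in $P,Q,R$, and its {\em depth} is its degree in $P$. Write $\wt M_w^r$ for the space of forms of weight $w$ and depth at most $r$, and $d_r(w)$ for its dimension. A form of weight $w$ and depth exactly $r$ is {\em extremal} if its order at $q=0$ is exactly $d_r(w)-1$, and {\em normalized} if its first non-zero coefficient is $1$. For example,
$$\frac{5P^3-3PQ-2R}{51840}=q^2+8q^3+30q^4+\cdots$$
is extremal of weight $6$ and depth $3$. Kaneko and Koike conjectured that there is exactly one normalized extremal form for each even $w\ge 2r$ with $w\ne 2r+2$. (For $w=2r+2$ no form has depth exactly $r$.) Linear algebra gives a form of order at least $d_r(w)-1$. The difficulty is to prove that no non-zero form has larger order.

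What is known rests on the following principle. The Wronskian of a modular invariant system of functions is a modular form of known weight, and its order at the cusp can be read off from the system. When the two match, it must be a power of the Dedekind $\eta$-function. Milas \cite{Mi} used this to derive specialized Macdonald identities from Virasoro characters, and Mason \cite{Ma} developed it for vector-valued modular forms. Pellarin \cite{Pe} and Grabner \cite{Gr} applied it to quasimodular forms. Let $m(k)$ be the dimension of the space of modular forms of weight $k$. They showed that a non-zero $f\in\wt M_w^r$ satisfies $\ord f<m((r+1)w)$. On the other hand, for even $w\geq 2r$,
\begin{equation}\label{dim}
d_r(w)=m((r+1)w)-\kappa_r,\qquad \kappa_0,\dots,\kappa_8=0,0,0,0,0,1,1,2,3.
\end{equation}
(Both sides grow by $r+1$ when $w$ grows by $12$, so this is a finite check.) The conjecture therefore holds for $r\le4$. For $r\geq5$ the Wronskian has $\kappa_r$ zeros to spare, and the problem has remained open; see \cite{Na}, and \cite{Le} for a recent account. This suggests a question:

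\medskip
\noindent{\em Is there another Wronskian, attached to the same form, which has no zeros to spare?}
\medskip

We find one in characteristic $p$, and obtain the following result.

\begin{theorem}\label{main}
Let $w\ge 2r$ be even. Suppose that $r\in\{5,6\}$, or that $r=7$ and $w\ge36$, or that $r=8$ and $w\ge120$. Then every non-zero $f\in\wt M_w^r$ satisfies
\begin{equation}\label{bound}
\ord f<d_r(w).
\end{equation}
Consequently, if $w\neq 2r+2$, there is exactly one normalized extremal quasimodular form of weight $w$ and depth $r$.
\end{theorem}

The last sentence follows from (\ref{bound}). Indeed, the forms of order at least $d_r(w)-1$ make up a line, and its non-zero elements have order exactly $d_r(w)-1$. They have depth exactly $r$, because $d_{r-1}(w)\le d_r(w)-1$ and (\ref{bound}) also holds for $r-1$.

Theorem \ref{main} does not settle the whole conjecture. We prove nothing for $r\geq 9$, and finitely many weights remain in depths $7$ and $8$.

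The proof has three steps.
\begin{itemize}
\item We choose a prime $p$ comparable with $w$, and show that a form of large order is congruent modulo $p$ to a sum $\sum F_i(q)s_i(q^p)$. The $s_i$ are fixed, and the $F_i$ have smaller depth.
\item The series $s_i(q^p)$ are constants for differentiation modulo $p$, so the $F_i$ have a joint Wronskian. At the cusp the system now has several Jordan blocks instead of one, and this forces $\kappa_r$ additional zeros.
\item Each prime handles an interval of weights, and these intervals cover all but finitely many weights.
\end{itemize}
The lattice in the first step is an explicit case of the inverse Cartier construction \cite{Fa}, \cite{OV}. Our choice of the $s_i$ was guided by Simpson's filtrations \cite{Si}, as used in \cite{LSZ}. The use of a prime close to the parameter goes back to Schur's work on the irreducibility of polynomials.

Throughout, $D=q\,d/dq$ and $p\geq5$ is prime. A {\em form over} a ring $O$ is a homogeneous element of the polynomial ring $O[P,Q,R]$. We distinguish a form $F$ over $\F_p$ from its $q$-expansion $F(q)$. Since the order conditions are rational linear equations, it suffices to prove (\ref{bound}) for forms over $\mathbb Q$.

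\section{Determinants}

For a form $f$ of weight $w$, regarded as having depth at most $r$, put $\partial f=Df-\frac{w-r}{12}Pf$. Ramanujan's equations give
\begin{equation}\label{serre}
12\,\partial f=rPf-(P^2+Q)f_P-4Rf_Q-6Q^2f_R ,
\end{equation}
where subscripts denote partial derivatives. Thus $\partial f$ has weight $w+2$ and depth at most $r$. If $f$ has depth $j<r$ and leading term $gP^j$, then $12\,\partial f$ has leading term $(r-j)gP^{j+1}$.

We attach to $f$ the polynomial
$$\wh f=f\bigl(P(q)+12T,\,Q(q),\,R(q)\bigr)$$
of degree at most $r$ in a new variable $T$. Its value at $T=0$ is $f(q)$. On such polynomials put $\nabla=D+N$, where $D$ acts on coefficients and $NT^l=(r-l)T^{l+1}$. Then
\begin{equation}\label{nabla}
\wh{\partial f}=\nabla\wh f-\tfrac{w-r}{12}P(q)\wh f .
\end{equation}
Both sides obey the Leibniz rule, with $r$ additive in products. So it is enough to check (\ref{nabla}) on $Q,R$ with $r=0$ and on $1,P$ with $r=1$, which is immediate.

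Now let $p\ge\ell_1\ge\dots\ge\ell_t\ge1$ and $n=\sum\ell_i$. Let $F_i$ be a form over $\F_p$ of depth at most $\ell_i-1$ and weight $k_i+\ell_i-1$, where the $k_i$ are congruent modulo $p$. We apply $\partial$ to $F_i$ with $r=\ell_i-1$. The {\em Wronskian} $W(F_1,\dots,F_t)$ is the $n\times n$ determinant whose $j$-th column, $0\le j<n$, lists the coefficients of $\partial^jF_1,\dots,\partial^jF_t$ as polynomials in $P$. It is a modular form over $\F_p$ of weight
\begin{equation}\label{weight}
\sum_i\ell_ik_i+n(n-1).
\end{equation}

\begin{lemma}\label{wr}
{\rm (i)} If the $F_i(q)$ are linearly independent over $\F_p((q^p))$, then $W(F_1,\dots,F_t)\ne0$.

{\rm (ii)} If $\sum\gamma_iF_i(q)=O(q^\nu)$, with $\nu\geq0$ and units $\gamma_i\in\F_p[[q^p]]$, then
\begin{equation}\label{e}
W(F_1,\dots,F_t)=O(q^{\nu+e}),\qquad e=\sum_{i\ge2}\bigl((i-1)\ell_i-1\bigr).
\end{equation}
\end{lemma}

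\pf Let $V=\bigoplus_i\F_p[T]_{<\ell_i}$. The operator $N$ acts on $V$ with Jordan blocks of sizes $\ell_i$. Put $\mathbf F=(\wh F_1,\dots,\wh F_t)$. By (\ref{nabla}) and the congruence of the $k_i$, the $q$-expansion of $W$ is a non-zero constant times $\det(\mathbf F,\nabla\mathbf F,\dots,\nabla^{n-1}\mathbf F)$.

(i) Let $U$ be the $\F_p((q))$-span of all $\nabla^j\mathbf F$. Since $D$ and $N$ commute, $\nabla^p=D^p+N^p=D$. Hence $U$ is stable under $D$ and $N$. Its image modulo the image of $N$ contains the vectors $D^j(F_1(q),\dots,F_t(q))$. These span $\F_p((q))^t$ by the classical Wronskian criterion, since $\F_p((q^p))$ is the field of constants of $D$. As $N$ is nilpotent, $U$ is the whole space. So $\mathbf F,\dots,\nabla^{n-1}\mathbf F$ is a basis.

(ii) Replacing $\wh F_i$ by $\gamma_i\wh F_i$ multiplies the determinant by a unit, so we may take $\gamma_i=1$. Write $\mathbf F=\sum v_cq^c$ with $v_c\in V$, and let $V_c$ be the smallest $N$-stable subspace containing $v_0,\dots,v_c$. The coefficient of $q^c$ in $\nabla^j\mathbf F$ is $(c+N)^jv_c\in V_c$. In a basis adapted to the flag $V_0\subset V_1\subset\cdots$ we see that the determinant has order at least $\sum_c\operatorname{codim}V_c$.

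Let $V'$ be the hyperplane on which the constant terms of the $t$ components add up to zero. If $1_i$ denotes the polynomial $1$ in the $i$-th summand, then $V'$ has a Jordan basis generated by $1_i-1_t$ for $i<t$ and by $N1_t$. Its Jordan type is therefore $\lambda=(\ell_1,\dots,\ell_{t-1},\ell_t-1)$. A subspace generated under $N$ by $c+1$ vectors has dimension at most the sum of the $c+1$ largest block sizes. Thus $\operatorname{codim}V_c\ge\sum_{i>c+1}\lambda_i$ for all $c$. For $c<\nu$ we have $V_c\subset V'$, and the bound improves by $1$. Summing over $c$ gives $\nu+\sum(i-1)\lambda_i=\nu+e$. \epf

\section{Quasimodular forms modulo $p$}

We recall from \cite{SD} that a non-zero modular form of weight $k$ over $\F_p$ has a non-zero $q$-expansion, of order less than $m(k)$. The reductions $A,B\in\F_p[Q,R]$ of $E_{p-1},E_{p+1}$ are coprime, with $A(q)=1$ and $B(q)=P(q)$. So for $F_i$ as in Section 2,
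$$\wt F_i=A^{\ell_i-1}F_i(B/A,Q,R)$$
is a modular form with the same $q$-expansion as $F_i$. Its weight is $\tau_i=k_i+p(\ell_i-1)$.

\begin{lemma}\label{inj}
A non-zero form $F$ over $\F_p$ has $F(q)\ne0$ if it has depth $0$, or weight less than $p+1$, or weight $p+3$ and depth $1$.
\end{lemma}

\pf If $F(q)=0$, then $F(B/A,Q,R)=0$. So $F$ is divisible by $AP-B$, which has weight $p+1$ and depth $1$. In the last case the quotient would be a modular form of weight $2$. \epf

\begin{lemma}\label{ind}
Let $t=2$ or $3$, with $\tau_1=\tau_2+2p$ and $\tau_2<4p$. If $t=3$, assume also that $\tau_3=\tau_2-2p$, $\ell_1=5$ and $5(k_1+4)<4p$. Then the non-zero series among the $F_i(q)$ are linearly independent over $\F_p((q^p))$.
\end{lemma}

\pf Take a minimal relation with one coefficient equal to $1$. By Cramer's rule the other coefficients are quotients of ordinary Wronskians of the $\wt F_i(q)$. The $\tau_i$ are congruent modulo $p$, so these Wronskians may be computed with the Serre derivative in place of $D$. Hence each coefficient is the $q$-expansion of a homogeneous $C\in\F_p(Q,R)$ of weight divisible by $p$. This $C$ is killed by the Euler operator $4Q\partial_Q+6R\partial_R$. Since $DC(q)=0$, it is also killed by $4R\partial_Q+6Q^2\partial_R$. Thus $C_Q=C_R=0$, and the $\wt F_i$ are dependent over $\F_p(Q^p,R^p)$.

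The monomials $Q^\alpha R^\beta$ with $0\le\alpha,\beta<p$ form a basis of $\F_p(Q,R)$ over this subfield. Since $\tau_2<4p$, the forms $\wt F_2$ and $\wt F_3$ involve only these monomials. Since $\tau_1<6p$, we have $\wt F_1=G+Q^pH$, where $G$ and $H$ involve only these monomials. The weights of $G,\wt F_2,H$ are distinct, and $H$ has the weight of $\wt F_3$. So a relation can exist only if $t=3$ and $\wt F_1=Q^pH\neq0$.

In that case the modular forms $A^4(\partial^jF_1)(B/A,Q,R)$ are the iterated Serre derivatives of $Q^pH$, so they are divisible by $Q^p$. By Cramer's rule, $Q^p$ divides $A^4W(F_1)$ and $B^4W(F_1)$, hence $W(F_1)$. But $W(F_1)$ is non-zero by Lemma \ref{wr}(i), and its weight is $5(k_1+4)<4p$. This is a contradiction. \epf

\section{Frobenius}

Let $\mathcal L$ be the $p$-adic completion of $\Z_p((q))$. On $\mathcal L[1/p][T]$ define
$$\varphi\bigl(g(q)T^l\bigr)=p^{-l}g(q^p)T^l .$$
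This operator does not preserve level one, so we correct it. By Hensel's lemma there are unique $u\in1+p\mathcal L$ and $\xi\in\mathcal L$ such that
$$Q(q)^p=u^4Q(q^pe^{p\xi}),\qquad R(q)^p=u^6R(q^pe^{p\xi}).$$
Indeed, the linearized system has determinant $(4Q\,DR-6R\,DQ)(q^p)=-3456\Delta(q^p)$, a unit of $\mathcal L$. For $f$ of weight $w$ and depth at most $r$ put
\begin{equation}\label{Phi}
\Phi f=u^{w-r}\sum_{j\ge0}\frac{(p\xi)^j}{j!}\,\varphi(\nabla^j\wh f).
\end{equation}
By the Leibniz rule $\Phi$ is multiplicative, with $r$ additive. For $r=0$ it sends $Q,R$ to $Q(q)^p,R(q)^p$. For $r=1$,
\begin{equation}\label{r1}
\Phi1=u^{-1}(1+\xi T),\qquad p\,\Phi P=u\bigl(pP(q^pe^{p\xi})(1+\xi T)+12T\bigr).
\end{equation}

Let $S$ be the $p$-adic completion of $\Z_p[Q,R,\Delta^{-1}]$, and $S_k\subset S$ the completion of the part of weight $k$. The $q$-expansion embeds $S_k$ in $\mathcal L$, and remains injective modulo $p$. Put $\wt S_w^r=\bigoplus_{l\le r}S_{w-2l}P^l$. We identify $g\in\wt S^r_w$ with $\wh g\in\mathcal L[T]$.

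\begin{lemma}\label{frob}
For $r=1$, the elements $g_0=\Phi1$ and $g_1=p\,\Phi P$ lie in $\wt S^1_{1-p}$ and $\wt S^1_{p+1}$ respectively. Their determinant with respect to $1,P$ is $1$.
\end{lemma}

\pf Let $H$ be the first de Rham cohomology of the curve $y^2=4x^3-\frac{Q}{12}x+\frac{R}{216}$ over $S$, with basis $\omega=dx/y$, $\eta=x\,dx/y$. We use two standard facts.

First, $H$ is an $F$-crystal \cite{K1}. That is, every lift $\sigma$ of Frobenius to $S$ gives a map $F_\sigma:\sigma^*H\to H$, functorial in the base. The pullbacks of $H$ along two maps that agree modulo $p$ are identified, compatibly with Frobenius, by the Taylor series of the Gauss--Manin connection.

Second, on the Tate curve the Gauss--Manin derivative satisfies $\nabla\omega=\eta-\frac{P}{12}\omega$ and $\nabla^2\omega=0$. The Frobenius for the lift $q\mapsto q^p$ multiplies $\omega$ by $p$ and fixes $\nabla\omega$ \cite[Appendices 1 and 2]{K2}. So if we identify $\omega$ with $1$ and $\nabla\omega$ with $T$, then the connection is our $\nabla$, we have $12\eta=\wh P$, and Frobenius is $p\varphi$.

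Take $\sigma(Q)=Q^p$ and $\sigma(R)=R^p$. Over $\mathcal L$, the pullback of the curve by $\sigma$ is the Tate curve with parameter $q^pe^{p\xi}$, rescaled by $u$. The rescaling is the identity modulo $p$, and multiplies $\omega$ by $u^{-1}$ and $\eta$ by $u$. The passage from $q^pe^{p\xi}$ to $q^p$ is the Taylor series in (\ref{Phi}). Hence $F_\sigma\omega$ and $F_\sigma(12\eta)$ have $q$-expansions $p\,\Phi1$ and $p\,\Phi P$.

Their coordinates in the basis $\omega,12\eta$ lie in $S$. They are homogeneous of the stated weights, because $\sigma$ intertwines rescaling by $\lambda$ with rescaling by $\lambda^p$. Finally, (\ref{r1}) shows that $p\,\Phi1$ is divisible by $p$, and gives the determinant. \epf

By multiplicativity, a form $f=\sum_l f_l(Q,R)P^l$ of weight $w$ and depth at most $r$ satisfies
\begin{equation}\label{PhiS}
\Phi f=\sum_l f_l(Q^p,R^p)\,g_0^{\,r-l}(g_1/p)^l\ \in\ \wt S^r_{r+p(w-r)}[1/p].
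\end{equation}

\section{Frames}

Let $O=\Z_{(p)}$. A {\em frame} of depth $r$ and order $a\ge0$ at $p$ consists of forms $s_1,\dots,s_t$ over $O$, of weights $\sigma_i$ and depth at most $r$, together with {\em lengths} $p>\ell_1\ge\dots\ge\ell_t\ge1$ of sum $r+1$, such that:
\begin{itemize}
\item[(a)] each $s_i(q)$ is $q^a$ times a unit of $O[[q]]$;
\item[(b)] the determinant of the forms $\partial^ks_i$, $0\le k<\ell_i$, with respect to $1,P,\dots,P^r$ lies in $O^\times\Delta^a$;
\item[(c)] each $\partial^{\ell_i}s_i$ is an $O[Q,R]$-combination of the $\partial^ks_j$ with $k<\min(\ell_i,\ell_j)$.
\end{itemize}
For example, $s_1=1$ with $\ell_1=r+1<p$ is a frame of order $0$, which we call {\em trivial}.

By (a) and (b), the $\wh{\partial^ks_i}$ form a basis of the module of polynomials in $O[[q]][T]_{\le r}$ whose value at $T=0$ is $O(q^a)$. Indeed, they lie in this module and have the same determinant up to a unit. So every form over $O$ of depth at most $r$ and order at least $a$ is an $O[Q,R]$-combination of the $\partial^ks_i$: its coordinates lie in $O[Q,R,\Delta^{-1}]$ and have no pole at the cusp. In particular, (c) is automatic for $i=1$.

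\begin{theorem}\label{desc}
Fix a frame at $p$, and let $f\in\wt M^r_w$ be a non-zero rational form with $\ord f\ge ap$. Put
\begin{equation}\label{ki}
k_i=w-r-p(\sigma_i+\ell_i-1-r).
\end{equation}
Then there are forms $F_i$ over $\F_p$, not all zero, of depth at most $\ell_i-1$ and weight $k_i+\ell_i-1$, such that after multiplying $f$ by a power of $p$ the series $f(q)$ is $p$-integral and
$$f(q)\equiv\sum_iF_i(q)\,s_i(q^p)\pmod p .$$
\end{theorem}

\pf Put $b_{i,k}=p^k\varphi(\wh{\partial^ks_i})$ for $k<\ell_i$, and $b_{i,k}=0$ for $k\geq\ell_i$. By (b) the non-zero $b_{i,k}$ form a basis of $\mathcal L[1/p][T]_{\le r}$. Let $\mathcal W$ be their $\mathcal L$-span. We claim that, for $k<\ell_i$,
\begin{equation}\label{tay}
p^k\Phi(\partial^ks_i)\equiv\sum_{j<\ell_i-k}\frac{\xi^j}{j!}\,b_{i,k+j}\pmod{p\mathcal W}.
\end{equation}
Let $G^h$ be the $O[[q]]$-span of the $\wh{\partial^ks_i}$ with $k\le h$ and $k<\ell_i$. Then $p^h\varphi(G^h)\subset\mathcal W$. By (\ref{nabla}) and (c) we have $\nabla G^h\subset G^{h+1}$. Moreover, modulo $G^{k+j-1}$, the element $\nabla^j\wh{\partial^ks_i}$ equals $\wh{\partial^{k+j}s_i}$ if $k+j<\ell_i$, and equals $0$ otherwise.

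So for $j<p$ the $j$-th term of (\ref{Phi}), multiplied by $p^k$, is $\xi^jb_{i,k+j}/j!$ modulo $p\mathcal W$. For $j\ge p$ we use that $G^{\ell_1-1}$ is stable under $\nabla$. The term then lies in $(p^{j-\ell_1+1}/j!)\mathcal W$, which is contained in $p\mathcal W$ because $j-v_p(j!)\ge p-1\ge\ell_1$. Since $u\equiv1$, this proves (\ref{tay}).

Write $\Phi_i$ for the operator (\ref{Phi}) in depth $\ell_i-1$, and apply (\ref{tay}) to the trivial frame of that depth. Its basis elements are congruent to $N^k1$ and span $\mathcal L[T]_{<\ell_i}$. Hence
\begin{equation}\label{tay1}
p^k\Phi_i(\partial^k1)\equiv\sum_{j<\ell_i-k}\frac{\xi^j}{j!}\,N^{k+j}1\pmod p .
\end{equation}
The left side lies in $\wt S^{\ell_i-1}_{\ell_i-1+p(2k-\ell_i+1)}$ by (\ref{PhiS}), since $\partial^k1$ has depth $k$.

By (b), (\ref{PhiS}) and Lemma \ref{frob}, the determinant of the $\Phi(\partial^ks_i)$ is a non-zero constant times $\Delta(Q^p,R^p)^a$, and this last factor is a unit of $S$. So
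$$\wh f=\sum_{i,k}h_{i,k}\,p^k\Phi(\partial^ks_i),\qquad h_{i,k}\in S_{w-r-p(\sigma_i+2k-r)}[1/p].$$
Scale $f$ so that the $h_{i,k}$ are integral and not all divisible by $p$. Define
$$F_i=\sum_kh_{i,k}\,p^k\Phi_i(\partial^k1)\bmod p .$$
This is an element of $\F_p[Q,R,\Delta^{-1}][P]$ of the required weight and depth. By (\ref{tay}) we have $\wh f=\sum h'_{i,k}b_{i,k}$ with $h'_{i,k}\in\mathcal L$. The same unipotent matrix occurs in (\ref{tay}) and in (\ref{tay1}), so
\begin{equation}\label{Fi}
\wh F_i=\sum_kh'_{i,k}N^k1\bmod p .
\end{equation}
The $h'_{i,k}$ are not all divisible by $p$. Hence the $F_i$ are not all zero.

The $b_{i,k}$ have values $O(q^{ap})$ at $T=0$, and their determinant has order exactly $ap$. So they form a basis, over $\mathbb Q[[q]]$, of the module of polynomials whose value at $T=0$ is $O(q^{ap})$. This module contains $\wh f$. By Cramer's rule the $h'_{i,k}$ are therefore power series. By (\ref{Fi}) the coefficients of $F_i$ have no pole at the cusp, so $F_i\in\F_p[P,Q,R]$. Finally, setting $T=0$ gives
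$$f(q)=\sum_{i,k}h'_{i,k}\,p^k(\partial^ks_i)(q^p)\equiv\sum_ih'_{i,0}\,s_i(q^p)\equiv\sum_iF_i(q)s_i(q^p).$$
\epf

We now list the frames that we need. All identities below follow from (\ref{serre}) by expansion. Put
\begin{align*}
x_4&=P^2-Q, & x_6&=PQ-R, & x_8&=PR-Q^2,\\
y_6&=5P^3-3PQ-2R, & y_8&=5Q^2+2PR-7P^2Q,\\
y_{10}&=5P^2R+2PQ^2-7QR, & y_{12}&=5Q^3+7R^2-12PQR,\\
z_8&=y_8-7Py_6, & z_{10}&=(21Qy_6-y_{10})/5,
\end{align*}
and $z_{12}=-112Ry_6-39Qy_8+5y_{12}$. The subscript is the weight.

\begin{lemma}\label{frames}
The following are frames.
$$\begin{array}{c|c|c|l|l|l}
 & r & a & s_i & \ell_i & \text{primes}\\ \hline
{\rm A} & 5,6 & 1 & x_4,x_6 & r-1,2 & p\ge7\\
{\rm B} & 6 & 1 & x_4,x_6,x_8 & 5,1,1 & p\ge11\\
{\rm C} & 7 & 2 & y_6,y_8 & 5,3 & p\ge11,\ p\ne19\\
{\rm D} & 8 & 3 & z_8,z_{10},z_{12} & 5,3,1 & p\ge11,\ p\ne43,109\\
{\rm E} & 6 & 0 & P,1 & 6,1 & p\ge7
\end{array}$$
\end{lemma}

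\pf The leading terms of $x_4,x_6,x_8$ are $-288q$, $720q$, $-1008q$. Those of $y_6,y_8$ are $51840q^2$ times $1,7$. Those of $z_8,z_{10},z_{12}$ are $51840q^3$ times $224,896,7224$. This gives (a).

Let $j$ be the depth of $s_1$. The forms $\partial^ks_1$, $k<\ell_1$, have depths $j,\dots,r$ and leading coefficients in $O^\times$. So (b) can be checked modulo their span, in depth less than $j$. Granting (b), condition (c) for $i=2$ follows by comparing depths. Indeed, $\partial^{\ell_2}s_2$ has depth less than $j+\ell_2$, and so does every basis element other than the $\partial^ks_1$ with $k\ge\ell_2$. It remains to check (b), and (c) for $i=3$. Frame E is clear.

For A and B we use
$$12\partial x_6=(r-1)Qx_4-(r+4)x_8,\qquad 12\partial x_8=(r-1)Rx_4-(r+6)Qx_6,$$
and $\det(x_6,x_8)=Q^3-R^2$.

For C we have, with $r=7$,
$$12\partial y_8=8y_{10}-7Qy_6,\qquad 12\partial y_{10}=5Ry_6+\tfrac{18}{7}Qy_8+\tfrac{38}{7}y_{12},$$
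and $\det(y_8,y_{10},y_{12})=70(Q^3-R^2)^2$.

For D put $v_{12}=Qy_8-7Ry_6$ and $v_{14}=7Q^2y_6-Ry_8$. With $r=8$,
\begin{align*}
12\partial z_{12}&=80Rz_8+238Qz_{10},\\
12\partial z_{10}&=-3Qz_8-\tfrac{8}{35}z_{12}+\tfrac{218}{35}v_{12},\\
12\partial v_{12}&=5Rz_8-42Qz_{10}+30v_{14}.
\end{align*}
The first identity is (c) for $i=3$. Together they show that, modulo the $\partial^kz_8$, the remaining basis elements span the same module as $z_{10},z_{12},v_{12},v_{14}$. The determinant of these four forms with respect to $y_6,y_8,y_{10},y_{12}$ is $\pm7(Q^3-R^2)$. This gives (b). \epf

\section{The Main Theorem}

We first set up the count used in every depth. Suppose that $f$ violates (\ref{bound}), and fix a frame at $p$. Put
$$K=(r+1)w-12ap,\qquad \nu=m(K)-\kappa_r .$$
In each application $K\ge0$ and $\nu\ge0$, so (\ref{dim}) gives $d_r(w)=ap+\nu$. Theorem \ref{desc} provides forms $F_i$ with
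$$\sum_i\gamma_iF_i(q)=O(q^\nu),\qquad \gamma_i=q^{-ap}s_i(q^p)\in\F_p[[q^p]]^\times .$$
Let $I\neq\emptyset$ be the set of indices with $F_i\ne0$. Let $K_I$ and $e_I$ be the numbers (\ref{weight}) and (\ref{e}) for the forms $F_i$, $i\in I$. If Lemmas \ref{inj} and \ref{ind} apply, then the Wronskian of these forms is non-zero, and Lemma \ref{wr} gives
\begin{equation}\label{count}
\nu+e_I<m(K_I).
\end{equation}
This is impossible whenever
\begin{equation}\label{delta}
\delta_I:=K-K_I-12(\kappa_r-e_I)\in\{0,4,6,8,\dots\}.
\end{equation}
For we could multiply the Wronskian by $\Delta^{\kappa_r-e_I}$ and by a monomial in $Q,R$ of weight $\delta_I$, and obtain a non-zero form of weight $K$ and order at least $m(K)$. For the frames A--D we always have $e_I\le\kappa_r$. When $I$ is the full set, $K_I=K$ and $e_I=\kappa_r$, so $\delta_I=0$. Thus only proper subsets need to be checked.

We also use Nagura's theorem \cite{Ng}: for $x\ge25$ there is a prime between $x$ and $6x/5$. It follows that consecutive primes $11\le p<p'$ satisfy $p'\le7p/5$.

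\medskip
\noindent{\em Proof of Theorem \ref{main} for $r=5$:} Let $w\geq14$. Take the largest prime $p\le w/2$, and frame A. Then
$$k_1=k_2=k:=w-5-2p\ge-5,\qquad K=6k+30 .$$
The forms $F_1,F_2$ have weights $k+3,k+1$, and one of them is non-zero, so $k\ge-3$. If $p'$ is the next prime, then $k+3\le2(p'-p)-4<p$. So Lemma \ref{inj} applies. Lemma \ref{ind} applies because $\tau_1=k+3p$ and $\tau_2=k+p$. Now
$$\delta_{\{1\}}=2k+6,\qquad \delta_{\{2\}}=4k+16,$$
and both satisfy (\ref{delta}) since $k\geq-3$ is odd. This is the desired contradiction. For $w=12$ we have $\wt M^5_{12}=\wt M^4_{12}$, and $w=10$ is treated in Section 8. \epf

\section{Depths six, seven and eight}

In this section $k=k_1$ is even. In every case $\tau_1=k+4p$ and $\tau_2=k+2p$, and $\tau_3=k$ when $t=3$.

\medskip
\noindent{\em Proof of Theorem \ref{main} for $r=6$:} Let $w\ge16$ and $w\ne20$. Take the largest prime $p\le(w-2)/2$, and put $k=w-6-2p$. Then $K=7k+2p+42$. If $p=7$, then $k\in\{-4,-2,2\}$. If $p\geq11$, then $0\le k+4<2(p'-p)\le4p/5$.

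If $k\in\{-4,-2,2\}$, use frame A, so that $k_2=k+p$. The form $F_1$ has weight $k+4\le6$. The form $F_2$ has depth at most $1$ and weight $p-3$, $p-1$ or $p+3$. So Lemmas \ref{inj} and \ref{ind} apply, and
$$\delta_{\{1\}}=2k+2p+10,\qquad\delta_{\{2\}}=5k+28$$
satisfy (\ref{delta}).

Otherwise $p\ge11$, and $k=0$ or $k\geq4$. Use frame B, so that $k_2=k+2p$ and $k_3=k$. The forms $F_2,F_3$ have depth $0$, and $5(k+4)<4p$, so both lemmas apply. All the values
$$\begin{array}{c|cccccc}
I&\{1,2\}&\{1,3\}&\{2,3\}&\{1\}&\{2\}&\{3\}\\ \hline
\delta_I&k&k+2p&5k+28&2k+2p+10&6k+30&6k+2p+30
\end{array}$$
satisfy (\ref{delta}). Finally, $\wt M^6_{14}=\wt M^5_{14}$, and $w=12,20$ are treated in Section 8. \epf

\noindent{\em Proof of Theorem \ref{main} for $r=7$:} Let $w\geq36$. Among the primes allowed for frame C, let $p$ be the largest with $p\le(w-3)/3$, and let $p'$ be the next. Then $3(p'-p)\le p+1$, by inspection for $p=11,13,17,23$ and by Nagura's theorem afterwards. We have
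$$k_1=k_2=k=w-7-3p,\qquad 0\le k+4<3(p'-p)\le p+1,\qquad K=8k+56 .$$
So both lemmas apply. The values $\delta_{\{1\}}=3k+12$ and $\delta_{\{2\}}=5k+26$ satisfy (\ref{delta}). \epf

\noindent{\em Proof of Theorem \ref{main} for $r=8$:} Let $w\ge120$. Among the primes allowed for frame D, let $p\geq29$ be the largest with $p\le(w-4)/4$, and let $p'$ be the next. Then $p'\le6p/5$, by Nagura's theorem and by inspection of the pairs $41,47$ and $107,113$. We have
$$k_1=k_2=k_3=k=w-8-4p,\qquad 0\le k+4<4(p'-p)\le 4p/5,\qquad K=9k+72 .$$
Again both lemmas apply, and
$$\begin{array}{c|cccccc}
I&\{1,2\}&\{1,3\}&\{2,3\}&\{1\}&\{2\}&\{3\}\\ \hline
\delta_I&k+4&3k+6&5k+24&4k+16&6k+30&8k+36
\end{array}$$
If $3\in I$, then $k\ge0$, because $F_3$ has weight $k$. So (\ref{delta}) holds except for $k=-2$ and $I=\{1,2\}$. In that case $\nu=m(54)-3=2$, $e_I=2$ and $m(K_I)=m(40)=4$, which contradicts (\ref{count}). \epf

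\section{Three small weights}

It remains to prove (\ref{bound}) for $(r,w)=(5,10),(6,12),(6,20)$.

For $w=10,12$, the forms with zero constant term have a basis consisting of the series $\sum_n n^j\sigma_{w-1-2j}(n)q^n$, $1\le j<w/2$, together with $\Delta$ when $w=12$. Here $\sigma_k(n)=\sum_{d\mid n}d^k$. Each basis element has coefficients
$$1,\quad x,\quad y,\quad x^2-2^{w-1},\quad z,\quad xy\qquad\text{at } q,q^2,\dots,q^6 .$$

For $w=10$ we need the functions $1,x,y,x^2$ to be independent on the four basis elements. Modulo $13$ the pairs $(x,y)$ are $(11,12)$, $(2,12)$, $(7,2)$, $(9,12)$. The values of $x$ are distinct, and $y$ is constant on exactly three of them. So $y$ is not a polynomial in $x$ of degree at most $2$, as required.

For $w=12$ we need $1,x,y,x^2,z,xy$ to be independent on the six basis elements. Modulo $11$ the triples $(x,y,z)$ are
$$(3,4,6),\ (-3,4,6),\ (1,2,1),\ (-1,2,1),\ (0,10,8),\ (9,10,1).$$
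The two pairs with opposite $x$ show that a linear relation cannot involve $x$ or $xy$. The remaining points $(x^2,y,z)$ are $(1,2,1)$, $(9,4,6)$, $(0,10,8)$, $(4,10,1)$. Their differences from the first have determinant $-566\not\equiv0\pmod{11}$, so there is no relation.

For $(r,w)=(6,20)$ we have $d_6(20)=11$. Apply Theorem \ref{desc} with frame E and $p=17$. A counterexample gives $c\in\F_{17}$ and a modular form $F_2$ of weight $116$, not both zero, with $cP(q)+F_2(q)=O(q^{11})$. Since $m(116)=10$, we have $c\ne0$. Multiply by $R\Delta^{-10}$ and take constant terms. The form $F_2R\Delta^{-10}$ is the reduction of a weakly holomorphic form of weight $2$, so its constant term is zero. Hence the constant term of $PR\Delta^{-10}$ vanishes modulo $17$. Since
$$-2D(R\Delta^{-10})=19PR\Delta^{-10}+Q^2\Delta^{-10},$$
so does that of $Q^2\Delta^{-10}$. But modulo $(17,q^{11})$ we have $q^{10}\Delta^{-10}\equiv\prod(1-q^n)^{-2}$, and the coefficients of $q^0,\dots,q^{10}$ are
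$$\begin{array}{c|ccccccccccc}
\prod(1-q^n)^{-2}&1&2&5&10&3&2&14&8&15&11&5\\
Q^2&1&4&6&14&7&10&4&1&16&5&15
\end{array}$$
The coefficient of $q^{10}$ in the product is $496\equiv3\pmod{17}$. This contradiction completes the proof of Theorem \ref{main}. \epf

\section{Conclusion and future work}

\begin{itemize}
\item[(i)] The Kaneko--Koike existence and uniqueness conjecture now holds in every depth at most $6$. In depths $7$ and $8$ only the weights $w\le34$ and $w\le118$, respectively, are not covered. Each of these asks for the non-vanishing of one explicit determinant, which we have not computed.
\item[(ii)] Theorem \ref{desc} holds in every depth. For $r\ge9$ one needs a frame whose lengths give $e=\kappa_r$, or a more general filtration that plays the same role. We do not know a construction that works for all $r$.
\end{itemize}

\end{document}
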